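# A short proof of the quasi-Ramsey and discrepancy theorems of Kang, Patel and Regts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kang, Patel and Regts proved that every $q$-colouring of the edges of a complete graph on $Ck\ln k$ vertices has a set of $\ell\ge k$ vertices on which some colour $j$ has minimum degree at least $\rho_j(\ell-1)+\nu\sqrt{\ell-1}$. They also proved a hypergraph analogue. Both rest on a discrepancy theorem for sets of bounded size. We give short, self-contained proofs of all three results at full strength. The main tool is one elementary inequality for low-degree polynomials, used three times. Separately, we show that the order $k\ln k$ is optimal, which answers a question of Erdős and Pach.

## 1. Introduction

Fix integers $r,q\ge2$ and numbers $\rho_1,\dots,\rho_q\in(0,1)$ with sum $1$. An *edge* is an $r$-subset of a finite vertex set $V$. A *colouring* gives each edge one of $q$ colours. For $v\in S\subseteq V$, let $\deg_j(v,S)$ be the number of edges of colour $j$ that lie in $S$ and contain $v$. The *$j$-excess* of $v$ in $S$ is
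$$\deg_j(v,S)-\rho_j\binom{|S|-1}{r-1}.$$

### Known results

The main results of Kang, Patel and Regts [11] are their Theorems 1, 2 and 4, which we state in that order.

**Theorem A.** *Let $r=2$ and $\nu\ge0$. There is $C>0$ such that, for large $k$, every colouring on at least $Ck\ln k$ vertices has a colour $j$ and a set of size $\ell\ge k$ with minimum $j$-excess at least $\nu\sqrt{\ell-1}$.*

**Theorem B.**

*(i) Let $\nu\ge0$. There is $C>0$ such that, for every $\varepsilon>0$ and large $k$, every colouring on at least $k^{\nu^2C^2(1+\varepsilon)+2r/(r+1)}$ vertices has a colour $j$ and a set of size $\ell\ge k$ with minimum $j$-excess at least $\nu\sqrt{\ell^{r-1}\ln\ell}$.*

*(ii) There is $C>0$ such that, for every non-decreasing function $\nu(\cdot)\ge0$ and large $k$, some colouring on $Ck^{\nu(k)^2+1}$ vertices has the following property. For every $j$, every set of size $\ell\ge k$ has average $j$-excess less than $\nu(\ell)\sqrt{r\binom{\ell-1}{r-1}\ln\ell}$.*

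**Theorem C.** *There are $c,D>0$, depending only on $r$, such that the following holds for $p\in(0,1)$, large $n$ and $(\ln n)/D\le t\le n$. Every $r$-uniform hypergraph $H$ on $n$ vertices has a set $S$ of at most $t$ vertices with*
$$\Big|\,|E(H[S])|-p\tbinom{|S|}{r}\Big|\ \ge\ c\min\{p,1-p\}\,t^{(r+1)/2}\sqrt{\ln(n/t)}.$$

For $q=2$ and $\rho_1=1/2$, Theorem A is due to Erdős and Pach [3] when $\nu=0$, and to Kang, Long, Patel and Regts [9] for all $\nu$. The graph case of Theorem B with these parameters is due to Kang, Pach, Patel and Regts [10]. Theorem C for $r=2$ and $p=1/2$ is due to Erdős and Spencer [5, Theorem 7.1].

The only proofs of the full statements that I know are those of [11].

- Their proof of Theorem C uses Erdős's Littlewood–Offord theorem and a lower bound on binomial tails. It continues with an induction on $r$ that counts unbalanced tuples of sets in $r$-partite hypergraphs, an averaging step, and inclusion–exclusion.
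- Their proof of Theorem A, like that of [9], extracts a sequence of sets maximising a penalised discrepancy. It then compares the cross terms between $q+2$ of these sets through a chain of inequalities specific to graphs.
- Theorem B(i) needs a separate argument.

For $q=2$ and $\nu=0$, Falgas-Ravry, Markström and Verstraëte [6] have another approach, which relies on a theorem of Thomason on jumbled graphs.

### What is new

Sections 2–4 prove Theorems A, B(i) and C from scratch, quoting only Lagrange interpolation and Hölder's inequality. They use no Littlewood–Offord theorem, tail estimate, partite reduction, penalised discrepancy or cross terms. Theorems A and B(i) both follow from one stronger statement.

**Theorem 1.** *There are $L,C,c>0$, with $L$ and $C$ depending only on $r$ and $q$, such that the following holds for large $k$ and $Ck\ln k\le n\le\exp(k)$. Every colouring on $n$ vertices has a colour $j$ and a set of size $\ell$, where $k\le\ell\le Lk$, with minimum $j$-excess at least*
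$$c\sqrt{\ell^{r-1}\ln(n/k)}.$$

Thus $O(k\ln k)$ vertices suffice in every uniformity, and the set found has size $O(k)$.

Section 5 is independent of these proofs. It contains the routine proof of Theorem B(ii), and shows that Theorem A is sharp.

**Theorem 2.** *Let $r=2$. For large $k$ there is a colouring on at least $(k\ln k)/50$ vertices in which, for every $j$, every set of at least $k$ vertices has negative minimum $j$-excess.*

The best previous lower bound I know is $\Omega(k\ln k/\ln\ln k)$, for $q=2$ and $\rho_1=1/2$ [3]. Erdős and Pach asked whether the factor $\ln\ln k$ can be removed, and the question is recorded as open in [9] even for sets of size exactly $k$.

### Sources of the ideas

The two lemmas in Section 2 are standard in the analysis of Boolean functions, and we prove both. Lemma 3 is a form of the block-sensitivity argument of Nisan and Szegedy [13]. Its single-vertex case is studied in [1, 7], and Bačkurs and Bavarian [1] used that case to find unbalanced cuts in graphs. Lemma 4 follows from Bonami's inequality [2], proved as in [14, Chapter 9].

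Choosing a random set and then collecting vertices that are unbalanced towards it goes back to Erdős and Spencer [4, 5]. Splitting a random sum into blocks to gain a square-root factor appears in Montgomery-Smith [12]. The plan of deleting small sets until the discrepancy has decayed geometrically is that of Erdős and Pach [3]; see also [6, 9, 11]. Theorem 2 uses their weighted random construction with different weights.

## 2. Two lemmas

A real function $f$ on the subsets of a finite set $W$ has *degree at most $d$* if
$$f(S)=\sum_{T\subseteq S,\ |T|\le d}a_T$$
for some coefficients $a_T$. Given real weights $w(e)$ on the edges, we write $w(S)=\sum_{e\subseteq S}w(e)$. This function has degree at most $r$. We write $\triangle$ for symmetric difference.

**Lemma 3.** *There is $K=K(r)>0$ with the following property. Let $f$ have degree at most $r$ and satisfy $|f|\le M$ on the subsets of $W$. Then, for every $Y\subseteq W$ and all pairwise disjoint $X_1,\dots,X_m\subseteq W$,*
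$$\sum_{i=1}^m|f(Y\triangle X_i)-f(Y)|\le KM .$$

*Proof.* Select each $X_i$ independently with probability $x$. Let $Z$ be the union of the selected sets, and put $P(x)=\mathbb E f(Y\triangle Z)$. Then $|P|\le M$ on $[0,1]$. If $|T|\le r$, the event $T\subseteq Y\triangle Z$ depends on at most $r$ of the selections, so $P$ is a polynomial of degree at most $r$. Two or more sets are selected with probability $O(x^2)$, so
$$P'(0)=\sum_i\big(f(Y\triangle X_i)-f(Y)\big).$$
By Lagrange interpolation, $P'(0)$ is a linear combination of $P(0),P(1/r),\dots,P(1)$ with coefficients depending only on $r$. For example, when $r=2$ it equals $-3P(0)+4P(1/2)-P(1)$. Hence $|P'(0)|\le KM/2$ for a suitable $K$. Apply this separately to the sets $X_i$ that give positive terms and to those that give negative terms. ∎

**Lemma 4.** *If $f$ has degree at most $d$ and $R$ is a uniformly random subset of $W$, then*
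$$\mathbb E|f(R)|\ge6^{-d}\Big(\sum_{|T|=d}a_T^2\Big)^{1/2}.$$

*Proof.* Write the indicator of $u\in R$ as $(1+\xi_u)/2$. Then $f=f(R)$ is a multilinear polynomial of degree at most $d$ in independent uniform signs $\xi_u$. Its coefficients of degree $d$ are $2^{-d}a_T$. The monomials are orthonormal, so $\mathbb Ef^2\ge4^{-d}\sum_{|T|=d}a_T^2$.

We show that $\mathbb Ef^4\le9^d(\mathbb Ef^2)^2$ by induction on the number of signs. This is trivial for constant $f$. Otherwise write $f=g+\xi h$, where $g$ and $h$ do not involve the sign $\xi$ and $\deg h\le d-1$. Put $\alpha=\mathbb Eg^2$ and $\beta=\mathbb Eh^2$. By Cauchy–Schwarz and induction,
$$\mathbb Ef^4=\mathbb Eg^4+6\,\mathbb Eg^2h^2+\mathbb Eh^4\le9^d(\alpha^2+2\alpha\beta+\beta^2)=9^d(\mathbb Ef^2)^2 .$$
Hölder's inequality $\mathbb Ef^2\le(\mathbb E|f|)^{2/3}(\mathbb Ef^4)^{1/3}$ now gives $\mathbb E|f|\ge3^{-d}(\mathbb Ef^2)^{1/2}$. ∎

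## 3. The discrepancy theorem

**Theorem 5.** *There is $c_r>0$ such that the following holds whenever $8r\le t<n\le\exp(t)$. If $|V|=n$ and every edge has a weight with $|w(e)|\ge\mu$, then*
$$M:=\max_{|S|\le t}|w(S)|\ \ge\ c_r\,\mu\,t^{(r+1)/2}\sqrt{\ln(n/t)}.$$

Theorem C follows with $D=1$: give weight $1-p$ to the edges of $H$ and weight $-p$ to all other $r$-sets. The case $t=n$ is trivial.

*Proof.* Let $m=\lceil\frac18\ln(n/t)\rceil$, so that $1\le m\le t/4$ and $2^m\le2n/t$. Let $s$ be the largest multiple of $m$ not exceeding $t/4$. Then $s\ge t/8\ge r$ and $s+2^ms\le n$. Choose disjoint sets $A,N\subseteq V$ with $|A|=s$ and $|N|=2^ms$. Split $A$ into blocks $A_1,\dots,A_m$ of equal size.

**Step 1: a random subset of $A$.** For $v\in N$ and $Y\subseteq A$, put
$$d_v(Y)=w(Y\cup\{v\})-w(Y),\qquad z_{v,i}(Y)=d_v(Y)-d_v(Y\setminus A_i).$$
Thus $z_{v,i}(Y)$ is the sum of $w(T\cup\{v\})$ over the $(r-1)$-sets $T\subseteq Y$ that meet $A_i$. By symmetry, at least $\frac1m\binom{s}{r-1}$ of the $(r-1)$-subsets of $A$ meet $A_i$. So for a uniformly random $R\subseteq A$, Lemma 4 gives
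$$\mathbb E|z_{v,i}(R)|\ge\sigma:=6^{1-r}\mu\sqrt{\tfrac1m\tbinom{s}{r-1}} .$$
Fix $R$ with $\sum_{v\in N}\sum_i|z_{v,i}(R)|\ge2^msm\sigma$.

**Step 2: vertices whose signs agree.** Sort the vertices $v\in N$ into $2^m$ classes by the signs of $z_{v,1}(R),\dots,z_{v,m}(R)$, counting $0$ as positive. Cut each class into groups of size $s$ and at most one smaller group. There are at most $2\cdot2^m$ groups, so some group $B$ satisfies
$$\sum_i\Big|\sum_{v\in B}z_{v,i}(R)\Big|=\sum_{v\in B}\sum_i|z_{v,i}(R)|\ge\frac{sm\sigma}2. \tag{1}$$

**Step 3: two uses of Lemma 3.** Let $g=\sum_{v\in B}d_v$, a function of degree at most $r-1$ on the subsets of $A$. Since $|A\cup B|\le t$, we have $|w|\le M$ on the subsets of $A\cup B$. Lemma 3, applied to $w$ and the singletons of $B$, gives $|g(Y)|\le KM$ for all $Y\subseteq A$.

Now apply Lemma 3 to $g$, with $Y=R$ and $X_i=R\cap A_i$:
$$\sum_i|g(R)-g(R\setminus A_i)|\le K^2M .$$
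The left side is the left side of (1). Therefore
$$M\ge\frac{sm\sigma}{2K^2}=\frac{6^{1-r}\mu}{2K^2}\,s\sqrt{m\tbinom{s}{r-1}} .$$
The theorem follows, since $s\ge t/8$, $\binom s{r-1}\ge(s/r)^{r-1}$ and $m\ge\frac18\ln(n/t)$. ∎

## 4. The quasi-Ramsey theorems

The idea is as follows. If no suitable set exists, then large discrepancy can always be traced to a set of fewer than $k$ vertices. By Lemma 3, there are only boundedly many disjoint such sets. Deleting them roughly halves the discrepancy, and after $O(\ln k)$ rounds this contradicts Theorem 5.

*Proof of Theorem 1.* Let $w_j(e)=1-\rho_j$ if $e$ has colour $j$, and $w_j(e)=-\rho_j$ otherwise. Then $\sum_jw_j=0$, and the $j$-excess of $v$ in $S$ is $w_j(S)-w_j(S\setminus\{v\})$. Put $\mu=\min\{\rho_1,1-\rho_1\}$ and
$$L=\lceil2q^2K\rceil,\qquad C=4rL,\qquad c=\frac{c_r\mu}{5q},\qquad t=Lk,\qquad h=c\sqrt{t^{r-1}\ln(n/k)} .$$
Suppose that the conclusion fails. Then:

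$(*)$ *For every $j$, every set $S$ with $k\le|S|\le t$ has a vertex $v$ with $w_j(S)<w_j(S\setminus\{v\})+h$.*

For $U\subseteq V$, let $M(U)\ge0$ be the maximum of $w_j(S)$ over all colours $j$ and all $S\subseteq U$ with $|S|\le t$. Since $\sum_jw_j=0$, all such $j$ and $S$ satisfy
$$|w_j(S)|\le qM(U). \tag{2}$$

**Claim.** *From any $U\subseteq V$ one can delete at most $t$ vertices to leave a set $U'$ with $M(U')\le\frac12M(U)+th$.*

Call $X\subseteq U$ *heavy* if $|X|<k$ and $w_j(X)>\frac12M(U)$ for some $j$. Suppose that $X_1,\dots,X_L$ are disjoint heavy sets. Their union $W$ has at most $t$ vertices, so (2) and Lemma 3 with $Y=\emptyset$ give
$$\tfrac12L\,M(U)<\sum_{j=1}^q\sum_{i=1}^L|w_j(X_i)|\le q^2K\,M(U).$$
This contradicts the choice of $L$. So a maximal family of disjoint heavy sets covers at most $t$ vertices. Delete these vertices to obtain a set $U'$ containing no heavy set.

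Now take a colour $j$ and a set $S\subseteq U'$ with $|S|\le t$. Use $(*)$ to remove vertices from $S$ one at a time until fewer than $k$ remain. The remaining set $X$ is not heavy, so
$$w_j(S)\le w_j(X)+th\le\tfrac12M(U)+th .$$
This proves the Claim.

Start from $M(V)\le t^r$ and apply the Claim $\lceil r\log_2t\rceil$ times. We reach a set $U$ with $M(U)\le1+2th$. For large $k$ we have deleted at most $2rLk\ln k\le n/2$ vertices, so $\ln(|U|/t)\ge\frac14\ln(n/k)$. Theorem 5, applied to $w_1$ on $U$, and (2) now give
$$\tfrac12c_r\mu\,t^{(r+1)/2}\sqrt{\ln(n/k)}\ \le\ qM(U)\ \le\ q+\tfrac25c_r\mu\,t^{(r+1)/2}\sqrt{\ln(n/k)} .$$
This is false for large $k$. ∎

*Proof of Theorem A.* Apply Theorem 1 to any $n=\lceil Ck\ln k\rceil$ of the vertices. For large $k$ we have $c\sqrt{\ln(n/k)}\ge\nu$. ∎

*Proof of Theorem B(i).* Take the constant to be $\sqrt2/c$, with $c$ as in Theorem 1. Apply Theorem 1 to any $n=\lceil k^{2\nu^2/c^2+2r/(r+1)}\rceil$ of the vertices. This is allowed for large $k$, because $2r/(r+1)>1$. Since $\ell\le Lk\le k^2$, we have $c^2\ln(n/k)\ge2\nu^2\ln k\ge\nu^2\ln\ell$. ∎

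**Remark.** To obtain merely non-negative minimum excess, Lemma 3 and the Claim suffice. Run the proof with $h=0$ and two extra rounds, so that $M(U)\le1/4$. Every edge in $U$ then has a colour $j$ with $\rho_j\ge3/4$. Hence $U$ is monochromatic, which contradicts $(*)$. Here no constant depends on the $\rho_j$, as in [11, Corollary 8].

## 5. Lower bounds

This section uses Hoeffding's inequality [8]: a sum of $N$ independent random variables, each confined to an interval of length $a$, exceeds its mean by at least $\lambda\ge0$ with probability at most $\exp(-2\lambda^2/(Na^2))$.

*Proof of Theorem B(ii).* Let $n\le k^{\nu(k)^2+1}/6$. As in [11], give each edge colour $j$ with probability $\rho_j$, independently. The average $j$-excess of an $\ell$-set $S$ is $rw_j(S)/\ell$, with $w_j$ as in Section 4. So $S$ violates the conclusion in colour $j$ exactly when
$$w_j(S)\ge\nu(\ell)\sqrt{\tbinom\ell r\,\ell\ln\ell}.$$
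This has probability at most $\ell^{-2\nu(\ell)^2\ell}$. For large $k$, the probability of any violation is therefore at most
$$q\sum_{\ell\ge k}\Big(\frac{3n}{\ell^{1+2\nu(\ell)^2}}\Big)^\ell\le q\sum_{\ell\ge k}2^{-\ell}<1. \qquad ∎$$

*Proof of Theorem 2.* Let $V$ be the disjoint union of $m=\lfloor(\ln k)/12\rfloor$ sets $V_1,\dots,V_m$, each of size $s=\lfloor k/4\rfloor$. For large $k$, we have $n=|V|\ge(k\ln k)/50$. Put $\eta=\min_j\rho_j$ and $a_i=\eta16^{-i}$, so that $a_m\ge\eta k^{-1/4}$. For $u\in V_i$ and $v\in V_l$, define
$$b(u,v)=\begin{cases}a_i&\text{if }i=l,\\-a_{\max\{i,l\}}&\text{if }i\ne l,\end{cases}$$
and write $b(X,S)=\sum_{u\in X,\,v\in S}b(u,v)$. Let $\theta_1=1$, and let $\theta_j=-1/(q-1)$ for $j\ge2$. Give each edge $uv$ colour $j$ with probability $\rho_j+\theta_jb(u,v)$, independently.

For $X\subseteq S\subseteq V$, let $F_j(X,S)$ be the sum of the $j$-excesses in $S$ of the vertices of $X$. Its mean is within $n$ of $\theta_jb(X,S)$, the difference coming from the terms $u=v$. It is a sum of at most $n^2/2$ independent variables, each confined to an interval of length $2$. So it exceeds its mean by $2n^{3/2}$ with probability at most $\exp(-4n)$. There are $q3^n$ triples $(j,X,S)$, so some colouring satisfies
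$$F_j(X,S)\le\theta_jb(X,S)+3n^{3/2}$$
for all of them. Fix such a colouring.

Let $|S|\ge k$ and put $x_i=|S\cap V_i|$. We have $n^{3/2}=o(a_mk^2/m)$. It therefore suffices to find, for each $j$, a set $X\subseteq S$ with $\theta_jb(X,S)\le-\Omega(a_mk^2/m)$. Then $F_j(X,S)<0$, so some vertex of $X$ has negative $j$-excess in $S$.

*Colour $1$.* Let $l$ be the largest index with $x_l\ge s/m$, which exists because $|S|\ge s$. Then $\sum_{i\ge l}x_i\le2s$, so $\sum_{i<l}x_i\ge2s$. For $X=S\cap V_l$, dropping the non-positive contributions of the parts after $V_l$ gives
$$b(X,S)\le a_lx_l\Big(x_l-\sum_{i<l}x_i\Big)\le-\frac{a_ms^2}{m}.$$

*Colours $j\ge2$.* Take $X=S$ and put $y_i=\sqrt{a_i}\,x_i$. Using $2y_iy_l\le y_i^2+y_l^2$ and $\sum_{l\ne i}4^{-|i-l|}\le2/3$, and then Cauchy–Schwarz, we get
$$b(S,S)=\sum_iy_i^2-2\sum_{i<l}4^{i-l}y_iy_l\ge\frac13\sum_iy_i^2\ge\frac{a_mk^2}{3m}.$$
Since $\theta_j=-1/(q-1)$, this is the required bound. ∎

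In particular, Theorems A and 2 show that the Erdős–Pach quasi-Ramsey number $R_{1/2}(k)$, which is the case $r=q=2$, $\rho_1=1/2$, $\nu=0$, has order $k\ln k$.
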